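\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\Oh{\mathcal O}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Circle actions and the Betti numbers\\
of birational Calabi--Yau $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batyrev proved that birational smooth complex projective varieties with
trivial canonical bundles have equal Betti numbers. We give a short proof
from resolution of singularities and Frankel's formula for the Betti
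numbers of a K\"ahler manifold with a circle action. It uses no $p$-adic
or motivic integration, Weil conjectures, mixed Hodge theory or weak
factorization.
\end{abstract}

\section{Introduction}

This note explains how the Morse theory of circle actions, together with
an elementary observation about periodic functions of a real variable,
yields the following theorem of Batyrev \cite{B1}:

\begin{thm}\label{main}
If two irreducible smooth projective $n$-folds $X$ and $Y$ over $\C$ are
birational and both have trivial canonical bundle, then
\[
H^k(X,\C)\cong H^k(Y,\C)\quad\text{for every $k\ge0$.}
\]
\end{thm}

Batyrev's proof compares numbers of points over finite fields by $p$-adic
integration, and then needs \'etale cohomology and Deligne's proof of the
Weil conjectures. The proof of Kontsevich and Denef--Loeser \cite{DL}
needs the motivic measure on arc spaces, its change of variables formula,
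and mixed Hodge theory. One can also deduce the theorem from the weak
factorization theorem \cite{AKMW,W2}. Further proofs use Hamiltonian
Floer theory \cite{M} or Gromov--Witten theory \cite[\S6.3]{KKPY}.

Our proof quotes two results: Frankel's formula of 1959
(Theorem~\ref{frankel}) and equivariant resolution of singularities
(Theorem~\ref{res}). Resolution is not needed in Batyrev's argument, but
it already underlies both mixed Hodge theory and weak factorization. We
place $X$ and $Y$ at the two ends of a smooth projective $(n+1)$-fold with
a $\C^*$-action, and form a finite sum $\Phi(s)$ over the fixed
components. Frankel's formula shows that the periodic function $\Phi$ has
no jumps. The Calabi--Yau condition shows that every component other than
$X$ and $Y$ contributes a step function. The changes in the contributions
of $X$ and $Y$ over a period must therefore cancel, and this is the
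theorem. Only the singular cohomology of smooth projective varieties
occurs.

The $(n+1)$-fold is a birational cobordism in the sense of
W{\l}odarczyk \cite{W1}. Its construction, which we give in full, is the
easy first step towards weak factorization; none of the later steps is
used. Our treatment of jumps by fixed loci of finite subgroups is modelled
on the rigidity proof of Bott and Taubes \cite{BT}. Rigidity was applied
to the birational invariance of elliptic genera by Totaro \cite{T} and
Waelder \cite{Wa}. The exponents in $\Phi$ are the ages of Ito and Reid
\cite{IR}, and similar functions of the weights occur as Floer indices in
\cite{RZ}. The constants $c_i$ below are those of the stringy $E$-function
\cite{B2}. What we believe to be new is the argument of Section~2, which
applies rigidity to Poincar\'e polynomials.

\section{Weights and periodic functions}

Fix a real number $\tau>1$ and put $q=\tau^2$. For a smooth complex
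projective variety $M$, possibly disconnected or empty, write
\[
P(M)=\sum_k b_k(M)\,\tau^k .
\]
Suppose that $\C^*$ acts algebraically on $M$. The fixed locus is smooth,
and its connected components are called the \emph{fixed components}. If
$F$ is one of them, then $\lambda\in\C^*$ acts on $T_xM$, for $x\in F$,
with eigenvalues $\lambda^{w_j(F)}$. The integers $w_j(F)$ are the
\emph{weights} of $M$ at $F$. Let $n^+(F)$ and $n^-(F)$ be the numbers of
positive and of negative weights. An equivariant line bundle likewise has
a weight at $F$, namely that of its fibre at $x$.

The moment map of the unit circle in $\C^*$ is a perfect Morse--Bott
function, and so is its negative. In other words:

\begin{thm}[Frankel \cite{Fr}]\label{frankel}
With sums taken over the fixed components,
\[
P(M)=\sum_F q^{\,n^-(F)}P(F)=\sum_F q^{\,n^+(F)}P(F).
\]
\end{thm}

\begin{rem}\label{ends}
These are identities of polynomials in $\tau$. Their constant terms show
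that a connected $M$ has exactly one fixed component with $n^-=0$ and
exactly one with $n^+=0$.
\end{rem}

\begin{dfn}
For $y\in\R$ let $\{y\}=y-\lfloor y\rfloor$. The \emph{age} of $F$ in $M$
is the function
\[
a_F(s)=\sum_j\{s\,w_j(F)\},\qquad s\in\R.
\]
A function of $s$ \emph{has no jumps} if its left and right limits exist
and agree at every point. Its value at the point itself is not restricted.
\end{dfn}

\begin{lem}\label{nojump}
Let $L_1,\dots,L_m$, where $m\ge0$, be equivariant line bundles on $M$,
with weights $\ell_i(F)$ at $F$. Let $g_1,\dots,g_m\colon\R\to\R$ be
continuous functions of period $1$. Then the function
\[
\Psi(s)=\sum_F P(F)\,q^{a_F(s)}\prod_{i=1}^m g_i\bigl(s\,\ell_i(F)\bigr)
\]
has no jumps.
\end{lem}

\begin{proof}
Fix $s_0$ and put $\gamma=\exp(2\pi\sqrt{-1}\,s_0)$. Each connected
component $C$ of the fixed locus of $\gamma$ is a smooth projective variety
with a $\C^*$-action, and each $F$ is a fixed component of exactly one $C$.
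The weights of $C$ at $F$ are those $w_j(F)$ for which $s_0w_j(F)\in\Z$.
Write $n_C^\pm(F)$ for the numbers of positive and negative ones.

The eigenvalues of $\gamma$ on the fibres of $TM$ and of each $L_i$ are
constant along $C$. Hence the number
\[
\kappa_C=q^{a_F(s_0)}\prod_i g_i\bigl(s_0\ell_i(F)\bigr)
\]
is the same for all $F\subset C$.

As $s$ decreases to $s_0$, the number $\{sw\}$ tends to $\{s_0w\}$, except
when $s_0w\in\Z$ and $w<0$; in that case it tends to $1$ instead of $0$.
Therefore
\[
\Psi(s_0+)=\sum_C\kappa_C\sum_{F\subset C}q^{\,n_C^-(F)}P(F)
=\sum_C\kappa_C\,P(C)
\]
by Theorem~\ref{frankel}. The left limit is given by the same computation
with $n_C^+$ in place of $n_C^-$, so it has the same value.
\end{proof}

\begin{thm}\label{rigid}
Let $B$ be a connected smooth projective variety with a $\C^*$-action. Let
$X$ and $Y$ be fixed components of codimension $1$, with normal weights $1$
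and $-1$ respectively. Suppose that $B$ carries an invariant rational form
$\Om$ of top degree such that
\[
\Div\Om=-X-Y+\sum_{i=1}^r d_iD_i,\qquad d_i\ge0,
\]
where the $D_i$ are invariant prime divisors, disjoint from $X\cup Y$, whose
sum has simple normal crossings. Then $P(X)=P(Y)$.
\end{thm}

\begin{proof}
Give $\Oh(D_i)$ the action for which its canonical section is invariant,
and let $\ell_i(F)$ be its weight at $F$. For $I\subset\{1,\dots,r\}$ put
$D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=B$. Define
\[
c_i=\frac{q-1}{q^{d_i+1}-1},\qquad
e_i(y)=c_i\,q^{d_i\{y\}}-1,\qquad
g_i(y)=q^{\{y\}}e_i(y).
\]
The periodic function $g_i$ is continuous, because
$c_i-1=c_iq^{d_i+1}-q$. We evaluate in two ways the double sum
\[
\Phi(s)=\sum_{I,F}P(F\cap D_I)\,q^{a_F(s)}
\prod_{i\in I}e_i\bigl(s\,\ell_i(F)\bigr),
\]
where $F$ runs over the fixed components of $B$. It has period $1$.

\smallskip
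\emph{First fix $I$.} The fixed components of the smooth variety $D_I$ are
the connected components of the sets $F\cap D_I$. The normal bundle of
$D_I$ is the restriction of $\bigoplus_{i\in I}\Oh(D_i)$, so the age of
such a component in $D_I$ is
$a_F(s)-\sum_{i\in I}\{s\,\ell_i(F)\}$. Thus the sum over $F$ is the
function of Lemma~\ref{nojump} for $M=D_I$, the bundles $\Oh(D_i)$ and the
functions $g_i$, $i\in I$. Hence $\Phi$ has no jumps.

\smallskip
\emph{Now fix $F$}, and let $S=\{i\mid\ell_i(F)\ne0\}$. For $i\in S$, every
invariant section of $\Oh(D_i)$ vanishes on $F$, so $F\subset D_i$. Hence
$F\cap D_I$ depends only on $I\setminus S$. Summing over the possibilities
for $I\cap S$ therefore produces the factor
\[
\prod_{i\in S}\bigl(1+e_i(s\,\ell_i(F))\bigr)
=\prod_{i\in S}c_i\,q^{d_i\{s\ell_i(F)\}}.
\]
So the total contribution of $F$ to $\Phi(s)$ is $C_F\,q^{\,h_F(s)}$, where
\begin{align}
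h_F(s)&=\sum_j\{s\,w_j(F)\}+\sum_{i=1}^r d_i\{s\,\ell_i(F)\},\notag\\
C_F&=\Bigl(\prod_{i\in S}c_i\Bigr)
\sum_{I\cap S=\emptyset}P(F\cap D_I)\prod_{i\in I}(c_i-1).\label{CF}
\end{align}
In particular $X$ contributes $P(X)q^{\{s\}}$ and $Y$ contributes
$P(Y)q^{\{-s\}}$.

Any other $F$ lies in $B\setminus(X\cup Y)$, where $\Om$ gives an
equivariant isomorphism of $\Oh(\sum d_iD_i)$ with the canonical bundle.
Comparing weights, we get
\begin{equation}\label{CY}
\sum_j w_j(F)+\sum_i d_i\,\ell_i(F)=0.
\end{equation}
Consequently
$h_F(s)=-\sum_j\lfloor s\,w_j(F)\rfloor-\sum_i d_i\lfloor s\,\ell_i(F)\rfloor$
is a step function.

\smallskip
We conclude that on the interval $0<s<1$ the function
\[
\Phi(s)-P(X)\,q^{s}-P(Y)\,q^{1-s}
\]
is a step function without jumps. So it equals a constant outside a finite
set. Since $\Phi$ is periodic and has no jump at $0$, we have
$\Phi(0+)=\Phi(1-)$, that is,
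\[
P(X)+qP(Y)=qP(X)+P(Y).
\]
As $q\ne1$, this gives $P(X)=P(Y)$.
\end{proof}

\section{The Betti numbers}

We use Hironaka's theorem in its equivariant form; see
\cite[Proposition~3.9.1, Theorems~3.35 and~3.36]{K}.

\begin{thm}\label{res}
Let $B_0$ be an irreducible projective variety with a $\C^*$-action, and
$B^\circ\subset B_0$ a nonempty smooth invariant open subset. There are a
smooth projective variety $B$ with a $\C^*$-action and an equivariant
birational morphism $B\to B_0$, which is an isomorphism over $B^\circ$,
such that $B\setminus B^\circ$ is a divisor with simple normal crossings.
\end{thm}

The variety in the next proposition is an explicit version of the cobordism
of \cite[Proposition~2]{W1}.

\begin{prop}\label{cob}
For $X$ and $Y$ as in Theorem~\ref{main}, with $n\ge1$, there exist $B$,
$\Om$ and $D_1,\dots,D_r$ satisfying the hypotheses of Theorem~\ref{rigid}.
\end{prop}

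\begin{proof}
\emph{The variety.} Remove a hyperplane section from each of $X$ and $Y$.
The resulting affine varieties are birational, so they have isomorphic
nonempty principal open subsets. This gives a common affine open subset $U$
of $X$ and $Y$ whose complements are the supports of effective very ample
divisors $H$ on $X$ and $H'$ on $Y$. The spaces
\[
V_k=H^0(X,\Oh(kH)),\qquad W_k=H^0(Y,\Oh(kH'))
\]
form two increasing exhaustive filtrations of $\Oh(U)$ by
finite-dimensional subspaces. Choose $N\ge4$ with $V_2\subset W_{N-2}$ and
$W_2\subset V_{N-2}$. Let $t$ be the coordinate on $\C^*$, and let $B_0$ be
the closure of the image of $U\times\C^*$ in projective space under the
linear system
\[
\bigoplus_{k=1}^{N-1}t^k\,(V_k\cap W_{N-k}).
\]
Its first two summands are $tV_1$ and $t^2V_2$, and its last two are
$t^{N-2}W_2$ and $t^{N-1}W_1$. The action $t\mapsto\lambda t$ induces an
action on $B_0$.

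For $0\ne v\in V_1$ put $X_v=X\setminus\Supp(H+\Div v)$ and $u=tv$. Consider
the affine chart of $B_0$ on which the homogeneous coordinate $tv$ is
nonzero. Its coordinate ring is generated by the functions
\[
\frac{t^kf}{tv}=u^{k-1}\,\frac f{v^k},\qquad f\in V_k\cap W_{N-k}.
\]
All of them lie in $\Oh(X_v)[u]$. Those with $k=1$ generate $\Oh(X_v)$,
since $H$ is very ample, and $k=2$, $f=v^2$ gives $u$. So the chart is
$X_v\times\A^1$, with the action $u\mapsto\lambda u$. The loci $u=0$ in
these charts make up a copy of $X$, embedded by the first summand $tV_1$.

Symmetrically, each $0\ne v'\in W_1$ gives a chart $Y_{v'}\times\A^1$ with
coordinate $u'=v'/t$. The loci $u'=0$ make up a copy of $Y$, embedded by the
last summand and hence disjoint from $X$. Let $B^\circ$ be the union of the
charts of both kinds. Take $B$ as in Theorem~\ref{res}, and let
$D_1,\dots,D_r$ be the components of $B\setminus B^\circ$. They are
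invariant because $\C^*$ is connected. The divisors $X,Y\subset B^\circ$ are
fixed components of $B$ with normal weights $1$ and $-1$.

\smallskip
\emph{The form.} A rational map from a smooth variety to a projective
variety is defined outside codimension $2$, so it pulls regular forms back
to regular forms. Hence a nowhere vanishing $n$-form $\om$ on $X$ is also
regular on $Y$ and on $B$. It has no zeros on $Y$, since the canonical
bundle of $Y$ is trivial. Consider the invariant form
\[
\Om=\frac{dt}t\wedge\om .
\]
As $dv\wedge\om=dv'\wedge\om=0$, it equals $(du/u)\wedge\om$ on the charts
of the first kind and $-(du'/u')\wedge\om$ on those of the second. Therefore
$\Div\Om=-X-Y+\sum d_iD_i$ for some integers $d_i$.

It remains to see that $d_i\ge0$. The vector field
$\xi=t\,\partial/\partial t$ generates the action, and its contraction with
$\Om$ is the regular form $\om$. Since $\Om$ has top degree, a pole of $\Om$
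along $D_i$ would force $\xi$ to vanish on $D_i$. Then $D_i$ would be a
fixed component with only one nonzero weight, so that $n^-(D_i)=0$ or
$n^+(D_i)=0$. This contradicts Remark~\ref{ends}, because
$n^-(X)=n^+(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n=0$ is trivial. For $n\ge1$, Proposition~\ref{cob} and
Theorem~\ref{rigid} give
$\sum_k b_k(X)\tau^k=\sum_k b_k(Y)\tau^k$ for every $\tau>1$. Hence
$b_k(X)=b_k(Y)$ for all $k$.
\end{proof}

\section{Further results}

The same method recovers several known extensions of Theorem~\ref{main}.
Nothing in this section is needed above.

\begin{dfn}
Irreducible smooth projective varieties $X$ and $Y$ are
\emph{$K$-equivalent} if there are birational morphisms $Z\to X$ and
$Z\to Y$, with $Z$ smooth and projective, whose Jacobian divisors $K_{Z/X}$
and $K_{Z/Y}$ coincide.
\end{dfn}

\begin{thm}[{\cite[\S4]{B1}}]\label{Keq}
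The Betti numbers of $K$-equivalent varieties are equal.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{rigid}, the form $\Om$ served only to give
(\ref{CY}). Moreover, if the $D_i$ are allowed to meet $Y$ without being
equal to it, that proof gives $P(X)=C_Y$, where $C_Y$ is (\ref{CF}) with
$S=\emptyset$.

Construct $B^\circ\subset B_0$ as in Proposition~\ref{cob} for the pair
$X,Z$; this step did not involve canonical bundles. The charts of the second
kind form a line bundle $p\colon L\to Z$. The invariant rational map $\pi$
from $B_0$ to $X$ is regular on $B^\circ$. Passing to an equivariant
resolution of the closure of its graph, we may assume that $B_0$ is smooth
and $\pi$ is regular, without changing $B^\circ$.

For a nonzero rational top form $\om$ on $X$ put
\[
\Delta=\Div\bigl((dt/t)\wedge\om\bigr)-\pi^*\Div\om .
\]
This divisor does not depend on $\om$. It equals $-X$ on the charts of the
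first kind, and $-Z+p^*K_{Z/X}$ on $L$. Let $B\to B_0$ be the functorial
principalization \cite[Theorem~3.35]{K} of the reduced union of
$B_0\setminus B^\circ$ and the positive part of $\Delta$. It is an
isomorphism outside this closed set, turns the set into a simple normal
crossing divisor $\sum D_i$, and commutes with smooth morphisms. In
particular it is equivariant, and it replaces $L$ by its pullback to the
principalization $Z'\to Z$ of $\Supp K_{Z/X}$.

On $B$, the same formula defines a divisor
$\Delta=-X-Z'+\sum d_iD_i$, and no $D_i$ meets $X$. Taking for $\om$ local
generators of the canonical bundle $K_X$, we get $d_i\ge0$ as in
Proposition~\ref{cob}. Relation (\ref{CY}) holds for $F\ne X,Z'$, because
$\Oh(\Delta)\cong K_B\otimes\pi^*K_X^{-1}$ equivariantly and $\pi^*K_X$ has
weight $0$ at every fixed point. Hence
\[
P(X)=\sum_I P(Z'\cap D_I)\prod_{i\in I}
\Bigl(\frac{q-1}{q^{d_i+1}-1}-1\Bigr).
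\]
The nonempty sets $Z'\cap D_i$ are the components of the preimage of
$\Supp K_{Z/X}$ in $Z'$, and the corresponding $d_i$ are their
multiplicities in $K_{Z'/X}$. So the right side is determined by $Z$ and
$K_{Z/X}$. As $K_{Z/X}=K_{Z/Y}$, it also equals $P(Y)$.
\end{proof}

The next statement is due to Kontsevich for Hodge numbers (see \cite{DL}).
For integral cohomology, see \cite{SS} and the earlier work cited there.

\begin{thm}
If $X$ and $Y$ are as in Theorem~\ref{main} or Theorem~\ref{Keq}, then they
have equal Hodge numbers and isomorphic integral cohomology groups.
\end{thm}

\begin{proof}
The only properties of $P$ and $q>1$ used in Lemma~\ref{nojump} and
Theorem~\ref{rigid} are additivity for disjoint unions and the formula of
Theorem~\ref{frankel}. In the situation of that theorem, Fujiki \cite{Fu}
and Carrell--Sommese \cite{CS} proved that, for either sign,
\begin{align*}
h^{a,b}(M)&=\sum_F h^{a-n^\pm(F),\,b-n^\pm(F)}(F),\\
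H_k(M,\Z)&\cong\bigoplus_F H_{k-2n^\pm(F)}(F,\Z).
\end{align*}
So we may take $P(M)=\sum h^{a,b}(M)\sigma^a\tau^b$ and $q=\sigma\tau$, with
$\sigma,\tau>1$. We may also take $P(M)=\sum m_k\tau^k$ and $q=\tau^2$, where
$m_k$ is the number of cyclic summands of a given prime power order in
$H_k(M,\Z)$. Together with the Betti numbers, these numbers determine the
integral homology groups, and hence the cohomology groups.
\end{proof}

\end{document}
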